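\documentclass[12pt]{article}
\usepackage{amsmath}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\begin{document}
\title{A short proof of the Bergweiler--Eremenko bound
for an equation of gravitational lensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Bergweiler and Eremenko showed that the lens equation of an
isothermal elliptic galaxy, $z-k/\sin\overline{z}=w$, has no more
than $6$ solutions with $|\Rea z|<\pi/2$. We obtain this result by
applying Rolle's theorem twice.
\end{abstract}

\begin{center}
{\bf 1. Introduction}
\end{center}

Let $k>0$ and $w\in\C$. We are concerned with the equation
\begin{equation}\label{1}
z-\frac{k}{\sin\overline{z}}=w
\end{equation}
in the strip $|\Rea z|<\pi/2$. When a point source is lensed by a
bounded elliptic galaxy of isothermal density, each bright image
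corresponds to a solution of~(\ref{1}). The model is explained
in~\cite{FKK,KL}.

Khavinson and Lundberg~\cite{KL} obtained the upper bound $8$ for the
number of solutions. Following~\cite{KS,KN}, they combined the
argument principle with Fatou's theorem on attracting fixed points.
The sharp bound is due to Bergweiler and Eremenko~\cite{BE}, and our
purpose is to give a simpler proof of it.
\vspace{.1in}

\noindent{\bf Theorem.} {\em For every $k>0$ and every $w\in\C$,
equation $(\ref{1})$ has at most $6$ solutions in the strip
$|\Rea z|<\pi/2$.}
\vspace{.1in}

Denote the left hand side of~(\ref{1}) by $f(z)$. The proof
in~\cite{BE}, the only earlier one known to us, counts the
orientation-preserving and the orientation-reversing solutions
separately, by the argument principle. The winding numbers are
estimated by finding the cusps of the caustic (the set of critical
values of~$f$) and applying Lyzzaik's local theory of harmonic
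maps~\cite{Ly}. Values $w$ on the caustic require a further theorem
on harmonic maps, \cite[Proposition~3]{BE}.

We observe instead that all solutions in the upper half of the strip
lie on a single arc, namely the level curve $\Ima f=\Ima w$, and that
on this arc they are separated by zeros of the Jacobian. No winding
numbers and no theory of harmonic maps are needed. Values on the
caustic are not exceptional, and it is not necessary to know in
advance that the number of solutions is finite.

Two ideas are borrowed. The use of Rolle's theorem along a curve to
count the solutions of a system is classical, and is developed
systematically by Khovanskii~\cite{Kh}. The idea of intersecting the
caustic with horizontal lines comes from~\cite[Section~4]{BE}, which
essentially contains our Proposition~2. We prove that proposition
afresh, by taking $|\cos z|$ as the parameter on the critical curve
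and factoring one derivative. No result of the cited papers is used
in the proof.
\vspace{.2in}

\begin{center}
{\bf 2. The map $f$ and the level curves of its imaginary part}
\end{center}

We write $z=x+iy$ and $f=u+iv$, and we work in the half-strip
$$D=\{x+iy:\ |x|<\pi/2,\ y>0\}.$$
Put
$$c=\cos x,\quad s=\sinh y,\quad h=\cosh y,$$
so that $0<c\leq 1<h$ and $s>0$ in $D$. From $\sin z=h\sin x+ics$
and $\cos z=ch-is\sin x$ we obtain
$$|\sin z|^2=h^2-c^2,\qquad |\cos z|^2=c^2+s^2.$$
As $1/\sin\overline{z}=\sin z/|\sin z|^2$, we have
\begin{equation}\label{uv}
u=x-\frac{kh\sin x}{h^2-c^2},\qquad v=y-\frac{kcs}{h^2-c^2}.
\end{equation}
The Jacobian of $f$ equals
\begin{equation}\label{J}
J=|f_z|^2-|f_{\overline{z}}|^2=1-\frac{k^2|\cos z|^2}{|\sin z|^4}.
\end{equation}
Note that $u$ is odd in $x$, while $v$ and $J$ are even in $x$.
For $b\in\R$ let
$$L_b=\{z\in D:\ v(z)=b\}.$$
We need two facts about these sets.
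\vspace{.1in}

\noindent{\bf Proposition 1.} {\em For every $b\in\R$, the set $L_b$
is a simple arc, that is, the image of an open interval under a
continuous injective map.}
\vspace{.1in}

\noindent{\bf Proposition 2.} {\em The Jacobian $J$ vanishes at no
more than $4$ points of $L_b$. If $b\leq 0$, it does not vanish
on $L_b$.}
\vspace{.1in}

Let us deduce the Theorem from them. Let $w=a+ib$, and let $z(t)$ be
a parametrization of $L_b$ as in Proposition~1. Any $m$ distinct
solutions of $f(z)=w$ in $D$ lie on $L_b$, so they correspond to
parameters $t_1<\dots<t_m$ with $u(z(t_j))=a$. Hence $u(z(t))$ has a
local extremum at some $\tau_j\in(t_j,t_{j+1})$, for $1\leq j<m$.
A continuous real function is not injective in any neighborhood of an
interior local extremum. Since $v$ is constant on $L_b$, it follows
that $f$ is not injective in any neighborhood of $z(\tau_j)$. By the
inverse function theorem, $J(z(\tau_j))=0$. Thus $J$ has at least
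$m-1$ zeros on $L_b$, and Proposition~2 yields
\begin{equation}\label{count}
\#\{z\in D:\ f(z)=w\}\leq
\begin{cases}
5&\text{if }\Ima w>0,\\
1&\text{if }\Ima w\leq 0.
\end{cases}
\end{equation}

Since $f(\overline{z})=\overline{f(z)}$, the solutions of~(\ref{1}) in
the lower half of the strip are the conjugates of the solutions of
$f(z)=\overline{w}$ in $D$. If $w$ is not real, then (\ref{1}) has no
real solutions, and (\ref{count}), applied to $w$ and $\overline{w}$,
gives at most $5+1=6$ solutions in all. If $w$ is real, then
(\ref{count}) gives at most $2$ non-real solutions. There are also at
most $2$ real ones, because $x-k/\sin x$ is strictly increasing on
$(-\pi/2,0)$ and on $(0,\pi/2)$. The Theorem follows.
\vspace{.2in}

\begin{center}
{\bf 3. Proof of Propositions 1 and 2}
\end{center}

{\em Proof of Proposition 1.}
Fix $y>0$. The quotient $c/(h^2-c^2)$ is a strictly increasing
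function of $c\in[0,1]$. So by~(\ref{uv}), as $x$ runs from $0$ to
$\pi/2$, the function $v$ increases strictly from $y-k/\sinh y$
to~$y$.

In turn, $y-k/\sinh y$ increases strictly from $-\infty$ to $+\infty$
for $0<y<\infty$. It takes the value $b$ at a unique point $y_0$, and
$y_0>\max\{b,0\}$. Therefore the equation $v(x+iy)=b$, with $y>0$, has
a solution $x\in[0,\pi/2)$ if and only if
$$\max\{b,0\}<y\leq y_0.$$
This solution $x=X(y)$ is unique and depends continuously on $y$,
since $v$ is continuous and strictly monotone in $x$. Moreover,
$X(y)=0$ exactly when $y=y_0$. As $v$ is even in $x$, the set $L_b$
consists of the two graphs $x=\pm X(y)$, and these meet only at their
common endpoint $iy_0$. This proves Proposition~1.
\vspace{.1in}

{\em Proof of Proposition 2.}
Let $\gamma=\{z\in D:\ x\geq 0,\ J(z)=0\}$. By symmetry, it suffices
to show that on $\gamma$ the function $v$ is positive and takes each
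value at most twice.

Put $\rho=|\cos z|$ and note that $\rho\geq\Rea\cos z=ch$.
By~(\ref{J}), the set $\gamma$ is described by
\begin{equation}\label{crit}
c^2+s^2=\rho^2,\qquad h^2-c^2=k\rho.
\end{equation}
So on $\gamma$ we have, by~(\ref{uv}),
$$v=y-\frac{cs}{\rho}\geq y-\tanh y>0,$$
which is the first assertion.

Since $h^2=s^2+1$, the equations~(\ref{crit}) are equivalent to
\begin{equation}\label{par}
2c^2=\rho^2-k\rho+1,\quad
2s^2=\rho^2+k\rho-1,\quad
2h^2=\rho^2+k\rho+1.
\end{equation}
The points of $D$ with $x\geq 0$ correspond bijectively to the pairs
$(c,s)$ with $0<c\leq 1$ and $s>0$. Thus $\rho$ is a one-to-one
parameter on $\gamma$, with range
$$I=\{\rho>0:\ -k<\rho-1/\rho\leq k,\quad \rho^2-k\rho+1>0\}.$$
The condition on $\rho-1/\rho$ defines an interval. The other
condition always holds if $k<2$, and it excludes a point or a closed
interval if $k\geq 2$. Hence {\em $I$ is an interval if $k<2$, and a
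union of at most two intervals if $k\geq 2$.}

By~(\ref{par}), the quantities $c,s,h,y$, and with them $v$, are
differentiable functions of $\rho\in I$, and
$$2\sinh^2y=\rho^2+k\rho-1,\qquad
4\left(\frac{cs}{\rho}\right)^2
=\rho^2-\left(k-\frac{1}{\rho}\right)^2.$$
Differentiating these identities, we find
$$\frac{dv}{d\rho}
=\frac{2\rho+k}{4sh}-\frac{\rho^4-k\rho+1}{4cs\rho^2}.$$
We clear denominators and eliminate $k$ by means of~(\ref{par}):
\begin{align*}
4csh\rho^2\,\frac{dv}{d\rho}
&=c\rho\,(2\rho^2+k\rho)-h\,(\rho^4-k\rho+1)\\
&=c\rho\,(2h^2+\rho^2-1)-h\,(2c^2+\rho^4-\rho^2)\\
&=(h\rho-c)\left(2ch-\rho(\rho^2-1)\right).
\end{align*}
The first factor is positive, as $h\rho\geq ch^2>c$. So at a zero of
$dv/d\rho$ we have $\rho(\rho^2-1)=2ch$. This implies $\rho>1$ and,
again by~(\ref{par}),
$$\rho^2(\rho^2-1)^2=4c^2h^2=(\rho^2-1)^2+(4-k^2)\rho^2,$$
that is,
\begin{equation}\label{cusp}
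(\rho^2-1)^2\left(1-\frac{1}{\rho^2}\right)=4-k^2.
\end{equation}
For $\rho>1$ the left hand side is positive and strictly increasing.
Hence {\em $dv/d\rho$ has at most one zero in $I$ if $k<2$, and none
if $k\geq 2$.}

In both cases, Rolle's theorem shows that $v$ takes each value at most
twice on $I$. This proves Proposition~2, and with it the Theorem.
\vspace{.2in}

\begin{center}
{\bf 4. Remarks}
\end{center}

1. It is stated in~\cite{BE}, without a formal proof, that (\ref{1})
always has a solution. This can be read off from the arcs $L_b$,
whose equation is
\begin{equation}\label{Lb}
(y-b)(h^2-c^2)=kcs.
\end{equation}
If $b<0$, then (\ref{Lb}) shows that $|\sin z|^2=h^2-c^2\to 0$ as
$y\to 0$ on $L_b$, so $u$ is unbounded on $L_b$. Being odd in $x$, it
takes every real value there. In view of~(\ref{count}) and the
symmetry under conjugation, for each non-real $w$ there is exactly
one solution with $\Ima z\cdot\Ima w<0$.

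If $b=0$, then (\ref{Lb}) shows that the ends of $L_0$ are the points
$\pm x_0$, where $x_0\in(0,\pi/2)$ satisfies $\sin^2x_0=k\cos x_0$.
We have $f(\pm x_0)=\mp d$ with $d=\tan x_0-x_0>0$, and $f$ is
injective on $L_0$ by~(\ref{count}). Thus $f$ maps $(0,\pi/2)$, $L_0$
and $(-\pi/2,0)$ bijectively onto
\begin{equation}\label{int}
(-\infty,\pi/2-k),\quad(-d,d)\quad\mbox{and}\quad(k-\pi/2,\infty),
\end{equation}
respectively. The first of these intervals contains $-d$ and the last
contains $d$, so together they cover $\R$.
\vspace{.1in}

2. We can also recover the observation of~\cite{BE} that each of the
numbers $1,\dots,6$ is the number of solutions for some $k$ and $w$.
By~(\ref{int}), with the middle interval counted twice, for $k=\pi/2$
the values $w=d$, $0$, $d/2$ give $1$, $2$, $3$ solutions, and for
$k=1$ the value $w=0$ gives~$4$.

Now take $k=1.9$ and $b=0.64$, which is close to the example
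in~\cite{BE}. Solving the quadratic equation~(\ref{Lb}) for $c$, we
find
$$\begin{array}{lll}
X(y)\approx 0.5956,\quad&u\approx 0.0139\quad&\mbox{for } y=1.4,\\
X(y)\approx 1.3032,\quad&u\approx -0.0205\quad&\mbox{for } y=0.9.
\end{array}$$
As $y\to b$, we have $X(y)\to\pi/2$ and
$u\to\pi/2-k/\cosh b\approx 0.0030$. So along $L_b$ the function $u$
passes successively through the approximate values
$$-0.003,\quad 0.021,\quad -0.014,\quad 0.014,\quad -0.021,
\quad 0.003,$$
the first and the last being its limits at the ends. Hence it takes
the value $0$ five times, and the value $0.01$ at least four times.
As its local extrema are zeros of $J$, it has at most four of them.
It therefore has exactly five intervals of strict monotonicity, and on
the last one it increases to its limit and omits $0.01$. Adding the
solution in the lower half-plane from Remark~1, we get exactly $6$
solutions for $w=0.64i$ and exactly $5$ for $w=0.01+0.64i$.
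\vspace{.1in}

3. With $r=\rho^2$, equation~(\ref{cusp}) becomes
$$r^3-3r^2+(k^2-1)r-1=0.$$
This is the cubic used in~\cite[Section~3]{BE} to find the points off
the coordinate axes which are mapped to cusps of the caustic. For our
argument there is no need to decide for which $k$ these cusps exist,
or how the caustic looks near them.

\end{document}
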